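\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\BI}{\widetilde{\mathbf{B}}_{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of locally analytic descent]{A short proof of locally
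analytic descent on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porat proved that equivariant vector bundles on the Fargues--Fontaine curve are
equivalent to locally analytic vector bundles, for every $p$-adic Lie extension
containing an unramified twist of the cyclotomic one. We give a short proof in
the same generality. Locally analytic sections are produced by a linear
approximation argument, whose input is a congruence for the Galois action on
monomials. The proof uses no normalized traces, imperfect period rings or higher
locally analytic vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $p$-adic Galois representation gives rise to an equivariant vector bundle on
the Fargues--Fontaine curve. The group acts continuously on the sections of this
bundle, but its Lie algebra acts only on the locally analytic ones. To bring
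differential equations into the geometry of the curve, one therefore needs a
large enough supply of locally analytic sections. The purpose of this article is
to construct them directly.

Let $K/\Q_p$ be a finite extension. Let $K_\infty/K$ be a Galois extension whose
group $\Gamma$ is a $p$-adic Lie group, and assume that $K_\infty$ contains an
unramified twist of the cyclotomic extension. Write $\cX$ for the adic
Fargues--Fontaine curve of $\widehat K_\infty$, and $\cO_\cX^{\la}$ for its sheaf
of locally analytic functions. The following is the main theorem of Porat's
article \cite[Theorem A and Theorem 6.1]{Po24}. The definitions are recalled in
\S3.

\begin{thmA}
The functors $\tE\mapsto\tE^{\la}$ and
$\cE\mapsto\cO_\cX\otimes_{\cO_\cX^{\la}}\cE$ are mutually quasi-inverse
equivalences between $\Gamma$-equivariant vector bundles on $\cX$ and locally
analytic vector bundles on $\cX$.
\end{thmA}

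Let us first describe the earlier approaches. The original proof starts from the
Tate--Sen axioms (TS1)--(TS3) of \cite{BC08} and a further axiom (TS4), and shows
that higher locally analytic vectors vanish. It combines this with Sen theory at
the point at infinity, Berger's computation of the locally analytic functions
\cite{Be16}, and the determination of the finite orbits on $\cX$. The shortest
route we know in the literature deduces descent directly from the four axioms,
as in \cite[Theorem 1.1(1)]{Po24b}. On that route one still has to construct the
imperfect period rings and their normalized traces, and to invert $\gamma-1$ on
the kernels of the traces with uniform bounds \cite{CC98,Co08,Be08}, before
descending a matrix cocycle as in \cite[\S3]{BC08}. Kedlaya \cite{Ke15} proves the
closely related theorem of Cherbonnier and Colmez without the axiomatic
framework, but with essentially the calculations of \cite{CC98}. Traces also
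underlie the extensions to more general coefficients by Mikami \cite{Mi24} and to
perfect complexes by Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze
\cite{ALRS26}.

Our starting point is that Theorem A does not ask for descent to a prescribed
subring. It is enough to move each member of a generating set slightly, so that
it becomes locally analytic, and this can be done one vector at a time.

Here is the idea for the cyclotomic extension of $\Q_p$. Put $q=[\varepsilon]$
and $T=q-1$, and let $D=\gamma-1$ for some $\gamma\in\Gamma$ close to $1$. A
vector $m$ is locally analytic if $D^km$ tends to $0$ geometrically. Over a
suitable annulus, a lattice of sections is topologically spanned by elements
$x=q^a\sigma$, with $a\in\Q_p$ and $\sigma$ nearly invariant, so that
\[
(g-1)x\approx\bigl(q^{(\chi(g)-1)a}-1\bigr)x
\]
when $g$ is a power of $\gamma$. If $(\chi(\gamma)-1)a\in p^2\Z_p$, then applying
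$D$ to $x$ gains a factor $T^{p^2}$. If not, we can choose $g$ with
$(\chi(g)-1)a\equiv p \bmod p^2$, and then $x$ has an approximate preimage under
$D$ which loses only a factor $T^{p}$. The gain exceeds the loss. This allows us
to correct the sequence $(m,0,0,\dots)$, for nearly invariant $m$, to a sequence
$(m',Dm',D^2m',\dots)$ which decays like $T^{(p+1)k}$.

The argument uses only that the elements $q^a\sigma$ span, so no projection or
direct sum decomposition is needed. The general case reduces to this one by
averaging and restriction of scalars. Apart from basic facts on Banach spaces,
$p$-adic Lie groups and the construction of $\cX$, we quote two results: the
tilting equivalence for perfectoid fields, and the description of vector bundles
on an affinoid by projective modules. The trace methods give additional
information which Theorem A does not require and which we do not reprove, namely
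an explicit description of the locally analytic functions and the vanishing
theorem \cite[Theorem C]{Po24}.

\subsection{Structure of the article}

Two elementary criteria for local analyticity are proved in \S2, and \S3 sets up
the rings and the bundles. The approximation argument is in \S4, with its core in
\S4.2 and \S4.3. In \S5 we treat the unramified twist and deduce Theorem A.

\subsection{Notations and conventions}

We write $\chi$ for the cyclotomic character and $K_\cyc=K(\mu_{p^\infty})$. The
hypothesis on $K_\infty$ means that it contains the field cut out by $\eta\chi$
for some unramified character $\eta$. Put
\[
L=K_\infty K_\cyc,\qquad G=\Gal(L/K).
\]
Then $L$ is the compositum of $K_\infty$ with an unramified extension of $K$. The
group $G$ is closed in $\Gamma\times\Z_p^\times$, so it is a $p$-adic Lie group.

The letter $F$ denotes either $K_\infty$ or an algebraic extension of
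$\Q_{p,\cyc}$. Its completion is perfectoid. We write $F^\flat$ for the tilt of
the completion, $\cO_F^\flat$ for the ring of integers of $F^\flat$, and
$\Ainf(F)=W(\cO_F^\flat)$. Fix $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ in
$\Q_{p,\cyc}^\flat$.

Banach spaces are over $\Q_p$ and group actions are continuous. A \emph{finite
Banach module} over a Banach algebra is a Banach module which is finitely
generated as an abstract module.

\subsection{Acknowledgments}

Theorem A and the notion of a locally analytic vector bundle are due to Porat.
The computation of $g-1$ on $q^a$, and the device of passing from $\gamma$ to one
of its powers, are familiar from proofs of the Cherbonnier--Colmez theorem
\cite{CC98,Ke15}. Reduction to the base field $\Q_p$ is also a standard device in
that subject. The averaging in \S4.4 is the method of Tate and Sen
\cite{Ta67,Se80}, combined with the usual proof of almost purity for perfect
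fields. Binomial expansions are used to study decompletion in \cite{BR22,Po24b}.
Lemma \ref{lem:orbit} is an ultrametric variant of the shadowing lemma of
hyperbolic dynamics; see \cite{BCDMP18} for linear operators. What we have not
found elsewhere is the use of such a lemma in place of normalized traces.

\section{Locally analytic vectors}

Let $\mathcal G$ be a compact $p$-adic Lie group acting on a Banach space $W$. A
vector $w$ is \emph{locally analytic} if $g\mapsto g(w)$ is given near the
identity by a convergent power series in local coordinates. These vectors form a
$\mathcal G$-stable subspace $W^{\la}$, which is unchanged on passing to an open
subgroup. It is an increasing union of Banach spaces, indexed by the radius of
convergence, and $\mathcal G$ acts continuously for the inductive limit topology.
Continuous equivariant linear maps preserve locally analytic vectors.

\subsection{A criterion for vectors}

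The following is the easy half of Amice's theorem \cite{Am64}.

\begin{lem}\label{lem:amice}
Suppose $\mathcal G=\gamma^{\Z_p}\cong\Z_p$. If
$\|(\gamma-1)^kw\|\le C\rho^k$ for all $k$, with $\rho<1$, then $w\in W^{\la}$.
\end{lem}

\begin{proof}
For $h\ge0$ and $k\geq 1$, the polynomial
$\binom{p^hx}{k}=\frac{p^hx}{k}\prod_{j=1}^{k-1}\bigl(\frac{p^hx}{j}-1\bigr)$ has
Gauss norm at most
\[
\prod_{j=1}^{k}\max(1,|p^h/j|)=\bigl|\lfloor k/p^h\rfloor!\bigr|^{-1}
\le p^{k/p^h}.
\]
Choose $h$ with $\rho\,p^{1/p^h}<1$. Then
$\gamma^{p^hx}(w)=\sum_k\binom{p^hx}{k}(\gamma-1)^kw$ is a convergent power series
in $x\in\Z_p$.
\end{proof}

\subsection{A criterion for bases}

The next lemma is needed only for the formal part of Theorem A. Part (i) is
\cite[Proposition 2.3]{BC16}. Part (ii) is included because the action on a
locally analytic vector bundle is only assumed to be continuous.

\begin{lem}\label{lem:basis}
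Let $\mathcal G$ act on a Banach algebra $B$, and semilinearly on
$W=\bigoplus_{l=1}^dBe_l$. Write $\Mat(g)$ for the matrix of $g$ in this basis.

(i) If every $e_l$ is locally analytic, then $W^{\la}=\bigoplus_lB^{\la}e_l$ as
topological modules.

(ii) If every $\Mat(g)$ has entries in $B^{\la}$, then every $e_l$ is locally
analytic.
\end{lem}

\begin{proof}
(i) If $w$ has coordinate vector $\mathbf b$, then $g(w)$ has coordinate vector
$\Mat(g)g(\mathbf b)$. The claim follows because $\Mat(g)$, and hence its inverse,
is analytic near $g=1$.

(ii) Give $B$ an invariant submultiplicative norm. Choose a small lattice
$\mathfrak g=\bigoplus_{i=1}^r\Z_pX_i$ in $\Lie\mathcal G$ with
$[\mathfrak g,\mathfrak g]\subset p^2\mathfrak g$, and put
$\mathcal G_n=\exp(p^n\mathfrak g)$ and $g_i=\exp(X_i)$. By continuity we may
assume $\|\Mat(g_i)-1\|\le1/p$.

Let $B_n$ consist of those $b\in B$ for which
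$x\mapsto\exp(p^n\sum x_iX_i)(b)$ lies in the Tate algebra
$B\langle x_1,\dots,x_r\rangle$. It is a Banach algebra for the Gauss norm
$\|\cdot\|_n$, and $B^{\la}=\bigcup_nB_n$. Passing from $n$ to $n+1$ substitutes
$px$ for $x$, so each $b\in B^{\la}$ has $\|b\|_n=\|b\|$ for large $n$. The group
$\mathcal G_0$ acts on $B_n$ by isometries, since conjugation acts by linear
automorphisms of $\mathfrak g$. Finally $\|g-1\|\le1/p$ on $B_n$ for
$g\in\mathcal G_{n+1}$, since the Campbell--Hausdorff formula expresses the group
law of $\mathcal G_n$ by series in $\Z_p\langle x,y\rangle$.

Take $n$ such that $\|\Mat(g_i)-1\|_n\le1/p$ for all $i$, and let
$V=\bigoplus_lB_ne_l$. Then $g_i$ preserves $V$, and differs from the
coordinatewise action of $g_i$ by an operator of norm at most $1/p$. Hence
$\|g_i^{p^{n+1}}-1\|\le1/p$ on $V$, and $h_i=g_i^{p^{n+2}}$ satisfies
$\|h_i-1\|\le p^{-2}$. Therefore $\sum_k\binom xk(h_i-1)^k$ is a convergent power
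series in $x$ whose coefficients are bounded operators on $V$. It gives the
action of $h_i^x$ for integers $x\geq0$, and so for all $x\in\Z_p$ by continuity
in $W$. Thus $h_1^{x_1}\cdots h_r^{x_r}(e_l)$ is analytic in $x_1,\dots,x_r$, and
these are local coordinates on $\mathcal G$.
\end{proof}

\section{Equivariant and locally analytic vector bundles}

This section recalls the objects in Theorem A and fixes one annulus on which all
computations will take place. General references are \cite{FF18} and
\cite[Lectures 12--13]{SW20}.

\subsection{The curve and its bundles}

Choose $\varpi\in\cO_F^\flat$ with $|\varpi|=|\varepsilon-1|$. If
$F\supset\Q_{p,\cyc}$ we take $\varpi=\varepsilon-1$. For $F=K_\infty$ such an
element exists because $K_\infty$ and $L$ have the same value group. Let
\[
\cY_{(0,\infty)}(F)=\Spa\Ainf(F)-\{p[\varpi]=0\},\qquad
\cX=\cY_{(0,\infty)}(K_\infty)/\varphi^{\Z}.
\]
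The projection $\pi:\cY_{(0,\infty)}(K_\infty)\to\cX$ is a $\Gamma$-equivariant
local isomorphism. Every affinoid open $U\subset\cX$ is stable under an open
subgroup of $\Gamma$.

A \emph{$\Gamma$-equivariant vector bundle} is a vector bundle $\tE$ on $\cX$ with
isomorphisms $\gamma^*\tE\cong\tE$ for $\gamma\in\Gamma$ which satisfy the cocycle
condition and give continuous actions on the Banach spaces $\tE(U)$. Its subsheaf
$\tE^{\la}$ is defined on affinoids by $\tE^{\la}(U)=\tE(U)^{\la}$. In particular
we have the sheaf of rings $\cO_\cX^{\la}$. A \emph{locally analytic vector
bundle} is a locally finite free $\cO_\cX^{\la}$-module with a semilinear
$\Gamma$-action in the same sense, continuous for the inductive limit topology.

\subsection{The annulus $\cY_I$}

Put $s=p^3+1$ and $I=[p^2,s]$, and consider the rational subset
\[
\cY_I(F)=\bigl\{\,|[\varpi]|^{s}\le|p|\le|[\varpi]|^{p^2}\ne0\,\bigr\}
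\subset\cY_{(0,\infty)}(F).
\]
It does not depend on the choice of $\varpi$. Its ring of functions is a Banach
algebra $\BI(F)$. Frobenius rescales $\log|p|/\log|[\varpi]|$ by a factor of $p$,
and the interior of $I$ contains $(p^2,p^3]$. Hence $\pi$ maps $\cY_I(K_\infty)$
onto $\cX$.

Suppose now that $F\supset\Q_{p,\cyc}$, and write
\[
q^a=[\varepsilon^a]\quad(a\in\Q_p),\qquad T=q-1,\qquad u=p/T^{p^2},\qquad
v=T^s/p.
\]
Since $T\equiv[\varpi]\bmod p$, we have $|T|=|[\varpi]|$ wherever one of them
exceeds $|p|$. So $T$ may replace $[\varpi]$ in the definition of $\cY_I(F)$. By
the definition of a rational localization,
\[
\BI(F)=R_F[1/T],\qquad R_F=\text{the $T$-adic completion of }\Ainf(F)[u,v].
\]
As $p=uT^{p^2}$ and $T^s=pv$, the $T$-adic and $p$-adic topologies of $R_F$ agree.
Galois automorphisms satisfy $g(q^a)=q^{\chi(g)a}$, and they preserve $R_F$
because $g(T)/T\in\Z_p[[T]]^\times$. We abbreviate $R=R_{\Q_{p,\cyc}}$.

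The annulus was chosen so that $R_F/T^{p^2}$ has characteristic $p$. This gives
the following facts.

\begin{itemize}
\item[(R1)] The map $x\mapsto[x]$ is a ring homomorphism
$\cO_F^\flat\to R_F/T^{p^2}$ sending $\varpi$ to $T$. The elements $[x]u^iv^j$,
with $i,j\geq0$, generate $R_F/T^{p^2}$ additively.
\item[(R2)] Modulo $T^{p^2}R$, we have $q^c\equiv1$ for $c\in p^2\Z_p$, and
$q^c\equiv1+T^p$ for $c\in p+p^2\Z_p$.
\item[(R3)] The elements $q^au^iv^j$ generate $R/T$ additively.
\end{itemize}
For (R3), use (R1) and the density of $\F_p[\varepsilon^{1/p^\infty}]$ in
$\cO_{\Q_{p,\cyc}}^\flat$.

\subsection{Finite modules and finite extensions}\label{ss:facts}

Let $M$ be a finite Banach module over a Banach algebra $B$, with generators
$e_1,\dots,e_d$. By the open mapping theorem $B^d\to M$ is open, so any tuple
close enough to $(e_l)$ also generates $M$. If $B=\BI(F)$ with
$F\supset\Q_{p,\cyc}$, we put
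\[
N=\sum_lR_Fe_l,\qquad N_n=T^nN\quad(n\in\Z).
\]
The $N_n$ are open subgroups and form a basis of neighborhoods of $0$. Any
elements $e_l'\in e_l+N_1$ again generate $N$, since a matrix congruent to $1$
modulo $T$ is invertible over $R_F$.

The two results we quote are the following.

\begin{itemize}
\item[(Q1)] \cite[Theorem 2.7.7]{KL15}. On a sheafy Tate affinoid such as
$\cY_I(F)$, taking global sections is an equivalence from vector bundles to finite
projective modules.
\item[(Q2)] \cite[Lemma 3.4 and Theorem 3.7]{Sch12}. Tilting is a
degree-preserving equivalence between the finite extensions of a perfectoid field
and those of its tilt. Moreover $\cO_F^\flat/p^\flat\cong\cO_F/p$ naturally, where
$p^\flat\in\cO_F^\flat$ is any element with $|p^\flat|=|p|$.
\end{itemize}
The last isomorphism shows that the union of the $\cO_F^\flat$, over the fields
$F\subset L$ finite over $\Q_{p,\cyc}$, is dense in $\cO_L^\flat$.

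\section{Locally analytic generators for semilinear representations}

\subsection{Statement of the result}

The goal of this section is the following theorem.

\begin{thm}\label{thm:generators}
Every finite Banach $\BI(L)$-module with a semilinear action of $G$ is generated
by locally analytic vectors.
\end{thm}

We prove an approximation lemma in \S4.2, apply it to $\Q_{p,\cyc}$ in \S4.3, and
reduce the theorem to that case in \S4.4.

\subsection{Correcting approximate orbits}

\begin{lem}\label{lem:orbit}
Let $D$ be a continuous linear operator on a Banach space $M$. Let
$(N_n)_{n\in\Z}$ be a decreasing sequence of open subgroups forming a basis of
neighborhoods of $0$, and let $b\ge1$ be an integer. Suppose that for every $n$
and every $x\in N_n$ there are $y$ and $z$ with
\begin{equation}\label{eq:split}
x\equiv y+Dz \bmod N_{n+1},\qquad y\in N_n,\quad Dy\in N_{n+b+1},\quad
z\in N_{n-b+1}.
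\end{equation}
If $m\in M$ satisfies $Dm\in N_b$, then there is $m'\in m+N_1$ such that
$D^km'\in N_{bk}$ for all $k\ge1$.
\end{lem}

\begin{proof}
Consider sequences $(m_k)_{k\ge0}$ with $m_0\in m+N_1$ and $m_k\in N_{bk}$ for
$k\ge1$. Say that such a sequence has \emph{precision} $j$ if its errors
$\delta_k=Dm_{k-1}-m_k$ lie in $N_{bk+j}$ for all $k\ge1$. The sequence
$(m,0,0,\dots)$ has precision $0$.

Given a sequence of precision $j\geq0$, apply \eqref{eq:split} to each $\delta_k$.
We get $\delta_k\equiv y_k+Dz_k\bmod N_{bk+j+1}$, where
\[
y_k\in N_{bk+j},\qquad Dy_k\in N_{b(k+1)+j+1},\qquad z_k\in N_{b(k-1)+j+1}.
\]
Put $y_0=0$, and replace $m_k$ by $m_k+y_k-z_{k+1}$ for all $k\geq0$. This changes
$m_0$ by an element of $N_{j+1}$ and $m_k$ by an element of $N_{bk+j}$. The new
errors are
\[
(\delta_k-y_k-Dz_k)+Dy_{k-1}+z_{k+1},
\]
and each of the three terms lies in $N_{bk+j+1}$. So the new sequence has
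precision $j+1$.

As we repeat this, each term of the sequence converges. The subgroups $N_n$ are
closed, so the limit satisfies $m_0\in m+N_1$ and $Dm_{k-1}=m_k\in N_{bk}$ for all
$k\geq1$. Take $m'=m_0$.
\end{proof}

\subsection{The cyclotomic extension of $\Q_p$}

\begin{prop}\label{prop:cyc}
Let $M$ be a finite Banach $\BI(\Q_{p,\cyc})$-module with a semilinear action of
an open subgroup $\Gamma_0$ of $\Gal(\Q_{p,\cyc}/\Q_p)$. Then $M$ is generated by
locally analytic vectors.
\end{prop}

\begin{proof}
Choose generators $e_l$ and define $N$ and $N_n$ as in \S\ref{ss:facts}. By
continuity there is $h\ge2$ such that every $g$ with $\chi(g)\in1+p^h\Z_p$ lies in
$\Gamma_0$ and satisfies
\[
g(T)/T\in1+T^{p^2}R,\qquad g(e_l)\in e_l+N_{p^2}\quad\text{for all }l.
\]
These $g$ preserve every $N_n$. They form a group topologically generated by the
element $\gamma$ with $\chi(\gamma)=1+p^h$. We check \eqref{eq:split} for
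\[
D=\gamma-1,\qquad b=p+1.
\]

The elements $x\in N_n$ for which \eqref{eq:split} can be solved form a subgroup
containing $N_{n+1}$. By (R3) it is therefore enough to treat a monomial
$x=q^aT^nu^iv^je_l$. The factor $T^nu^iv^j$ is a power of $p$ times a power of
$T$. So $g\in\gamma^{\Z_p}$ multiplies it by a power of $g(T)/T$, which lies in the
group $1+T^{p^2}R$. Consequently
\begin{equation}\label{eq:monomial}
(g-1)x\equiv\bigl(q^{(\chi(g)-1)a}-1\bigr)x\mod N_{n+p^2}
\qquad(g\in\gamma^{\Z_p}).
\end{equation}

\emph{Case 1: $p^ha\in p^2\Z_p$.} By \eqref{eq:monomial} and (R2) we have
$Dx\in N_{n+p^2}$. Since $p^2\ge p+2=b+1$, we can take $y=x$ and $z=0$.

\emph{Case 2: $p^ha\notin p^2\Z_p$.} Then $1+p/a\in1+p^h\Z_p$. The positive powers
of $\chi(\gamma)$ are dense in this group, so there is $k\ge1$ with
$(\chi(\gamma^k)-1)a\in p+p^2\Z_p$. Put $y=0$ and
\[
z=(1+\gamma+\dots+\gamma^{k-1})(T^{-p}x)\in N_{n-p}=N_{n-b+1}.
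\]
Applying \eqref{eq:monomial} to the monomial $T^{-p}x$ and using (R2), we get
\[
Dz=(\gamma^k-1)(T^{-p}x)\equiv T^p\cdot T^{-p}x=x\mod N_{n-p+p^2}.
\]
As $p^2-p\geq1$, this proves \eqref{eq:split}.

Now $De_l\in N_{p^2}\subset N_b$, so Lemma \ref{lem:orbit} gives
$e_l'\in e_l+N_1$ with
\[
D^ke_l'\in T^{bk}N\subset p^{\lfloor bk/s\rfloor}N\qquad(k\ge1).
\]
The $e_l'$ generate $M$, and they are locally analytic by Lemma \ref{lem:amice}.
\end{proof}

\subsection{Averaging over the kernel of $\chi$}

The next proposition is a weak form of a well-known Galois descent statement
(compare \cite[\S3.2]{BC08}). We prove the form we need.

\begin{prop}\label{prop:average}
Let $M$ be as in Theorem \ref{thm:generators}. There is an open subgroup
$G_0\subset G$ such that, for $H_0=G_0\cap\ker\chi$, the space $M^{H_0}$ generates
$M$ over $\BI(L)$ and is finitely generated over $\BI(\Q_{p,\cyc})$.
\end{prop}

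\begin{proof}
Choose generators $e_l$ of $M$ and define $N$ and $N_n$ as in \S\ref{ss:facts}.
Take $G_0$ so small that it fixes each $e_l$ modulo $N_2$. It then preserves every
$N_n$.

For an open normal subgroup $H_1\subset H_0$, write $E_i=(L^{H_i})^\flat$ for
$i=0,1$, and $E=\Q_{p,\cyc}^\flat$. By (Q2), $E\subset E_0\subset E_1$ are finite
extensions of perfect fields, and $E_1/E_0$ is Galois with group $H_0/H_1$. Let
$\Tr=\Tr_{E_1/E_0}$. If $\Tr(\beta)=1$, then also $\Tr(\beta^{1/p^r})=1$. Taking
$\alpha=\varpi\beta^{1/p^r}$ with $r$ large, we obtain $\alpha\in\cO_{E_1}$ with
$\Tr(\alpha)=\varpi$. By (R1),
\begin{equation}\label{eq:tau}
\tau:=\sum_{h\in H_0/H_1}h([\alpha])\equiv T\mod T^{p^2}R_L.
\end{equation}
In particular $\tau$ is an $H_0$-invariant element of $TR_L^\times$.

\emph{Step 1: invariant generators.} Suppose $m\in N$ is fixed by $H_0$ modulo
$N_n$, where $n\ge2$. Choose $H_1$ fixing $m$ modulo $N_{n+2}$, take $\alpha$ and
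$\tau$ as above, and let $S$ be a set of representatives for $H_0/H_1$. Put
\[
m'=\tau^{-1}\sum_{h\in S}h([\alpha]m).
\]
Then $m'-m=\tau^{-1}\sum_{h\in S}h([\alpha])(h(m)-m)$ lies in $N_{n-1}$. Changing
$S$ changes $m'$ by an element of $N_{n+1}$. Since applying $g\in H_0$ to $m'$
replaces $S$ by $gS$, the vector $m'$ is fixed by $H_0$ modulo $N_{n+1}$.
Iterating from $m=e_l$ and $n=2$, we obtain in the limit an $H_0$-invariant element
of $e_l+N_1$. So we may assume that the $e_l$ are $H_0$-invariant, without
changing $N$.

\emph{Step 2: finiteness.} The $\cO_E$-span of an $E$-basis of $E_0$ chosen inside
$\cO_{E_0}$ contains $\varpi^{p^r}\cO_{E_0}$ for some $r$. Taking $p^r$-th roots,
we find finitely many $\beta_t\in\cO_{E_0}$ with
$\varpi\cO_{E_0}\subset\sum_t\cO_E\beta_t$. Let
\[
N'=\sum_{t,l}R\cdot[\beta_t]e_l\subset N^{H_0}.
\]
Take $x\in N^{H_0}$. By (R1) and the density noted after (Q2), we can choose $H_1$
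and write $x\equiv\sum_\sigma[x_\sigma]\sigma\bmod N_{p^2}$. Here
$x_\sigma\in\cO_{E_1}$, and $\sigma$ runs over finitely many of the
$H_0$-invariant elements $u^iv^je_l$. By \eqref{eq:tau} and (R1),
\[
T^2x\equiv T\sum_{h\in H_0/H_1}h([\alpha]x)
\equiv\sum_\sigma[\varpi\Tr(\alpha x_\sigma)]\,\sigma\mod N_{p^2}.
\]
By the choice of the $\beta_t$, the right side is congruent modulo $N_{p^2}$ to
some $x'\in N'$. The difference $T^2x-x'$ is $H_0$-invariant and $p^2\geq3$, so
\[
T^2N^{H_0}\subset N'+T\cdot T^2N^{H_0}.
\]
Since $N'$ is finitely generated over the $T$-adically complete ring $R$,
iterating gives $T^2N^{H_0}\subset N'$. Hence $M^{H_0}=N'[1/T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Take $G_0$ and $H_0$ as in Proposition \ref{prop:average}. The closed subspace
$M^{H_0}$ is a finite Banach $\BI(\Q_{p,\cyc})$-module. It has a semilinear action
of $G_0/H_0$, which is an open subgroup of $\Gal(\Q_{p,\cyc}/\Q_p)$. By Proposition
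\ref{prop:cyc} it has generators which are locally analytic for $G_0/H_0$, and
hence for $G$. They generate $M$ over $\BI(L)$.
\end{proof}

\section{Descent to locally analytic vectors}

It remains to pass from $L$ to $K_\infty$, and from modules to sheaves.

\subsection{The unramified twist}

If $K_\infty\supset K_\cyc$, the following is already contained in Theorem
\ref{thm:generators}.

\begin{prop}\label{prop:twist}
Every finite projective $\BI(K_\infty)$-module $M$ with a semilinear action of
$\Gamma$ is generated by locally analytic vectors.
\end{prop}

\begin{proof}
Let $k\subset k'$ be the residue fields of $K_\infty\subset L$. This extension is
unramified, so $\cO_L/p=(\cO_{K_\infty}/p)\otimes_kk'$. By (Q2) and completeness,
$\Ainf(L)=\Ainf(K_\infty)\widehat\otimes_{W(k)}W(k')$. Passing to the rational
localizations and tensoring with $M$, we get
\[
M_L:=\BI(L)\otimes_{\BI(K_\infty)}M=M\widehat\otimes_{W(k)}W(k').
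\]
Thus, if $(w_i)$ is a $k$-basis of $k'$, every element of $M_L$ is uniquely a sum
$\sum_i[w_i]m_i$ with $m_i\in M$ tending to $0$, and the coordinate maps
$M_L\to M$ are continuous.

Let $G'\subset G$ be the closed subgroup fixing all the $w_i$. Its image in
$\Gamma$ is open. Indeed, if $k$ is finite, the image contains the inertia
subgroup, which is open. If $k$ is infinite, the Galois groups of $k$ and $k'$ over
the residue field of $K$ are infinite procyclic $p$-adic Lie groups. Both then
have dimension one, so $k'/k$ is finite and $G'$ is open in $G$.

It follows that $G'\to\Gamma$ has an analytic section near the identity. The
coordinate maps are $G'$-equivariant, so they send $M_L^{\la}$ into $M^{\la}$. Let
$M'$ be the closure of the submodule of $M$ generated by $M^{\la}$. The elements
of $M_L$ with all coordinates in $M'$ form a $\BI(L)$-submodule containing
$M_L^{\la}$. By Theorem \ref{thm:generators} this submodule is $M_L$, and so
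$M'=M$. Finally, a dense submodule of $M$ contains a generating tuple by
\S\ref{ss:facts}, so $M^{\la}$ generates $M$.
\end{proof}

\subsection{Proof of Theorem A}

Let $\tE$ be a $\Gamma$-equivariant vector bundle. By (Q1), the sections of
$\pi^*\tE$ over $\cY_I(K_\infty)$ form a finite projective module which generates
every fiber. By Proposition \ref{prop:twist}, this module is generated by locally
analytic sections.

Lift a given point of $\cX$ to $\cY_I(K_\infty)$, and choose locally analytic
sections $e_1,\dots,e_d$ which form a basis of the fiber there. They form a basis
on a neighborhood, which we shrink so that $\pi$ maps it isomorphically onto an
open $U\subset\cX$. Restriction maps are continuous and equivariant for open
subgroups, so the $e_l$ are locally analytic on every affinoid in $U$. Lemma
\ref{lem:basis}(i) gives
\[
\tE^{\la}|_U=\bigoplus_l\cO_\cX^{\la}|_U\cdot e_l,
\]
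compatibly with the topologies. Hence $\tE^{\la}$ is a locally analytic vector
bundle, and the natural map
$\cO_\cX\otimes_{\cO_\cX^{\la}}\tE^{\la}\to\tE$ is an isomorphism.

Conversely, let $\cE$ be a locally analytic vector bundle, with basis
$e_1,\dots,e_d$ over an affinoid $U$. An open subgroup of $\Gamma$ stabilizing $U$
acts through matrices $\Mat(g)$ with entries in $\cO_\cX(U)^{\la}$. They depend
continuously on $g$ for the inductive limit topology, and therefore for the Banach
topology. So $\tE=\cO_\cX\otimes_{\cO_\cX^{\la}}\cE$ is a $\Gamma$-equivariant
vector bundle. By Lemma \ref{lem:basis}(ii), the $e_l$ are locally analytic in
$\tE(U)$. By Lemma \ref{lem:basis}(i), applied on each affinoid in $U$, the natural
map $\cE\to\tE^{\la}$ is an isomorphism.

Both isomorphisms are equivariant and functorial, so the two functors are
mutually quasi-inverse. \qed

\end{document}
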